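\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\tP}{\widetilde P}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\hP}{\widehat P}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
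\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\PPrim}{PPrim}
\DeclareMathOperator{\Leaves}{Leaves}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Triangular Poisson groups and primitive ideals]
{Triangular Poisson Groups, Semidirect Products\\ and Primitive Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D17, 16T20; Secondary 16D60, 17B35, 53D20}

\begin{abstract}
Hodges and Yakimov obtained the symplectic leaves of a triangular Poisson Lie
group by symplectic reduction, one double coset at a time, and asked for a
noncommutative version of their theorem. We replace these reductions by a single
Poisson covering, which for complex groups determines the leaf space, with its
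topology, up to a discrete group. We then quantize the covering, for every
triangular $r$-matrix on every complex affine algebraic group. The Drinfeld
quantization is noetherian and satisfies the Dixmier--Moeglin equivalence. Up to
an explicit group $\Gamma$ of translations, its primitive ideals are classified
by those of twisted enveloping algebras. Modulo $\Gamma$, the primitive spectrum
is homeomorphic to its Poisson counterpart if and only if the components of $r$
span a solvable Lie algebra.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $G$ be a real or complex Lie group and let
$r\in\g\wedge\g\subset\g\ot\g$ solve the classical Yang--Baxter equation. The
difference $\pi_r=\cL_r-\cR_r$ of the left and right invariant extensions of $r$
is a triangular Poisson structure on $G$. The components of $r$ span a Lie
subalgebra $\p$. The map $\check r\colon\p^*\to\p$, $\xi\mapsto(\xi\ot\id)r$, is
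bijective, and $\beta(x,y)=\langle x,\check r^{-1}y\rangle$ is a nondegenerate
2-cocycle on $\p$. The bracket $\{x,y\}=[x,y]+\beta(x,y)$ is an affine Poisson
structure on $\p^*$. Let $P\subset G$ be the connected subgroup with Lie algebra
$\p$. The Hamiltonian vector fields of the elements of $\p$ integrate to an
affine action on $\p^*$ of a connected cover $\tP$ of $P$, the twisted coadjoint
action.

Put
\[
\q=\p\oplus\p,\qquad \omega=(\beta,-\beta),\qquad \tQ=\tP\times\tP .
\]
The group $\tQ$ acts on $G$ by $(p_1,p_2)\cdot g=p_1gp_2^{-1}$, and on $\q^*$ by
the coadjoint action twisted by $\omega$. The first projection identifies the
isotropy algebra $\q_t$ of $t\in G$ with $\p_t=\p\cap\Ad_t\p$, and identifies
$\omega|_{\q_t}$ with
\[
\beta_t(x,y)=\beta(x,y)-\beta(\Ad_t^{-1}x,\Ad_t^{-1}y).
\]
The stabilizer $\tQ_t$ acts affinely on $\p_t^*=\q^*/\q_t^\perp$. The main
theorem of Hodges and Yakimov \cite{HY} says that the symplectic leaves of $G$
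are the connected components of the reduced spaces
\begin{equation}\label{red}
X_{t,\cO}=\{q^{-1}\cdot t\mid q\in\tQ,\ (q\cdot 0)|_{\q_t}\in\cO\}\subset PtP,
\end{equation}
where $\cO$ is a $\tQ_t$-orbit in $\p_t^*$. It does not say which of these
spaces are nonempty, how the components of one of them are related, or how
leaves in different double cosets fit together. The same paper poses the problem
of finding a noncommutative version, describing the primitive spectra of the
quantized algebraic groups.

Several parts of that problem have been treated since. The analogous result for
finite groups goes back to Etingof and Gelaki \cite{EG1}. For unipotent $G$,
Gelaki \cite{G2} and Brown and Gelaki \cite{BG} showed that the quantization is
noetherian and that each simple module belongs to a double coset. They
classified the finite dimensional simple modules, and described the algebra
attached to $PtP$ in the extreme cases where $t$ normalizes $P$ or $\p_t=0$.
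Connected nilpotent groups are also considered in \cite{G2}. For arbitrary
groups, Gelaki \cite{G3} recently found the primitive ideals of the
\emph{one-sided} twists, which correspond to $\cL_r$ rather than to $\pi_r$.
Here we treat $\pi_r$ with no restriction on the affine algebraic group $G$ or
on $r$.

Our starting point is the semidirect product $M=G\times\q^*$, with the Poisson
bracket
\begin{equation}\label{M}
\{f,f'\}=0,\qquad \{y,f\}=y\cdot f,\qquad \{y,z\}=[y,z]+\omega(y,z)
\end{equation}
for local functions $f,f'$ on $G$ and $y,z\in\q$. Groups always act on functions
by $(q\cdot f)(x)=f(q^{-1}\cdot x)$, and Lie algebras act by the derivative of
this action. Let $\Lambda\subset\tQ$ be the stabilizer of $0\in\q^*$, a discrete
group. Spaces of leaves and of orbits carry the quotient topology.

\begin{theorem}\label{t1}
Assume that $G$ is complex, or that $\p$ is unimodular. Then $\Lambda$ acts on
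$G$ by Poisson automorphisms, and $g\mapsto(g,0)$ induces a homeomorphism
\[
\Leaves(G,\pi_r)/\Lambda\;\cong\;\Leaves(M).
\]
Every $X_{t,\cO}$ is nonempty and is the union of one $\Lambda$-orbit of leaves,
of dimension $\dim\cO+2\dim(\p/\p_t)$. If $\p$ is unimodular, then $\Lambda=1$.
\end{theorem}

Now let $G$ be a complex affine algebraic group; $P$ need not be algebraic. Let
$\hP$ be the Zariski closure of the image of $\tP$ in $G\times\Aff(\p^*)$. Its
projection to $G$ is the Zariski closure $\overline P$ of $P$. The group
$Q=\hP\times\hP$ acts algebraically on $G$ and on $\q^*$. Let $Q_t$ be the
stabilizer of $t\in G$, and let $\Gamma$ be the stabilizer of $0\in\q^*$. The
identity component of $\Gamma$ is abelian. The group $\Gamma$ is finite if $P$
is algebraic and $\beta$ is a coboundary, and it is trivial if $P$ is unipotent
(Lemma \ref{special}).

Drinfeld \cite{Dr} attached to $r$ a twist $J\in U(\p)^{\ot2}[[\hbar]]$, which
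we recall in Section \ref{s3}. We work in either of the following settings.
\begin{itemize}
\item[(G)] $\K$ is an algebraic closure of $\C((\hbar))$, and all groups and Lie
algebras are extended to $\K$. This is available for every $r$.
\item[(S)] $\K=\C$, and $\hbar\ne0$ is a number at which $J^{\pm1}$ converge
absolutely in all finite dimensional rational representations of
$\hP\times\hP$. Every $\hbar\neq 0$ qualifies if $\beta$ is a coboundary or $P$
is unipotent.
\end{itemize}
The quantization of $(G,\pi_r)$ is the Hopf algebra $A$ which equals $\K[G]$ as
a coalgebra and has the product
\[
f\star f'=\sum J^{-1}(f_{(1)},f'_{(1)})\,f_{(2)}f'_{(2)}\,J(f_{(3)},f'_{(3)}).
\]
For a Lie algebra $\fa$ with a 2-cocycle $\alpha$, let $U_\alpha(\fa)$ be the
algebra generated by $\fa$ with the relations $yz-zy=\hbar([y,z]+\alpha(y,z))$.
The quantization of $M$ is the crossed product
\[
D=\K[G]\,\#\,U_\omega(\q),\qquad yf-fy=\hbar\,y\cdot f ,
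\]
in which $\K[G]$ keeps its \emph{commutative} product. It does not involve $J$,
and it is a quotient of the enveloping algebra of a finite dimensional Lie
algebra. Finally, $\PPrim G$ denotes the set of Poisson primitive ideals of
$(\K[G],\pi_r)$ with the Zariski topology. Over $\C$ these are the vanishing
ideals of the symplectic leaves \cite[\S3]{BGo}.

\begin{theorem}\label{t2}
Let $\pi_r$ be any triangular Poisson structure on a complex affine algebraic
group $G$. In both settings $\Gamma$ acts on $A$ by algebra automorphisms, and
the following hold.
\begin{enumerate}
\item[(a)] $A$ is noetherian, and its primitive, rational and locally closed
prime ideals coincide.
\item[(b)] There is a bijection, preserving inclusions and products, between the
$\Gamma$-stable ideals of $A$ and all ideals of $D$. It induces a homeomorphism
$(\Prim A)/\Gamma\cong\Prim D$.
\item[(c)] There is a partition into locally closed subspaces
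\[
(\Prim A)/\Gamma\;=\bigsqcup_{t\in\overline P\backslash G/\overline P}
\bigl(\Prim U_{\beta_t}(\p_t)\bigr)/Q_t .
\]
\item[(d)] The spaces $(\Prim A)/\Gamma$ and $(\PPrim G)/\Gamma$ are
homeomorphic if and only if $\p$ is solvable.
\end{enumerate}
\end{theorem}

Part (c) is the noncommutative form of \eqref{red}. When $P$ is unipotent, (d)
gives a homeomorphism between $\Prim A$ itself and the space of symplectic
leaves (Corollary \ref{exact}). We do not compute the stabilizers in $\Gamma$ of
individual primitive ideals. The quotient by $\Gamma$ in (d) cannot be dropped
in setting (S), see Example \ref{root}. We do not know whether it can always be
dropped in setting (G).

Two ideas behind the proofs have earlier sources. Poisson structures induced by
a group action and a triangular $r$-matrix were studied through reduction by Xu
\cite{Xu}. The principle that a cocycle deformation is stably a twisted crossed
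product comes from operator algebras \cite{Ka,NT}. In our algebraic situation
this principle holds only after a localization and a $\Gamma$-Galois extension.
The main point is that the localization loses no ideals, because each of the two
copies of $\p$ acts freely on $G$.

Theorem \ref{t1} is proved in Section \ref{s2}. Section \ref{s3} contains the
properties of the twist that we need. Parts (a)--(c) of Theorem \ref{t2} are
proved in Section \ref{s4}, and part (d) in Section \ref{s5}. Section \ref{s6}
is devoted to the Jordanian structures.

\section{Affine Poisson structures and the space of leaves}\label{s2}

For $\xi\in\p^*$ let $\delta(\xi)$ be the Pfaffian of the form
$\beta+\langle\xi,[\cdot,\cdot]\rangle$, normalized by $\delta(0)=1$. Let
$\Omega_0$ be the connected component of $0$ in $\{\delta\ne0\}$. In the complex
case this is the whole set $\{\delta\ne0\}$. The next lemma is standard.

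\begin{lemma}\label{orbit}
The map $\cB(p)=p\cdot0$ is an equivariant Poisson covering
$(\tP,\cL_r)\to\Omega_0$, and
$\delta(p\cdot\xi)=\det(\Ad_p^*)\,\delta(\xi)$. If $\p$ is unimodular, then
$\cB$ is a bijection onto $\p^*$.
\end{lemma}

\begin{proof}
The action is defined by $y\cdot\phi=\{y,\phi\}$. So it preserves the Poisson
structure, its linear part is $\Ad^*$, and its orbits are the leaves. The leaf
of $0$ is the open set $\Omega_0$, hence $\cB$ is a covering. We have
$\langle d_e\cB(y),z\rangle=-\beta(y,z)$, that is, $d_e\cB=\check r^{-1}$. Thus
the pullback of the Poisson structure is left invariant and equals $r$ at $e$.
The top exterior power of the Poisson bivector is invariant and is $\delta$
times a constant multivector. This gives the formula for $\delta$. In the
unimodular case $\delta$ is constant on $\Omega_0$, so $\delta=1$ and
$\Omega_0=\p^*$ is simply connected.
\end{proof}

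The lemma also applies to $(\q,\omega)$, whose $r$-matrix is $s=(r,-r)$. The
orbit of $0$ in $\q^*$ is $\Omega=\Omega_0\times(-\Omega_0)\cong\tQ/\Lambda$.

\begin{proposition}\label{cover}
The map
\[
\Phi\colon(G,\pi_r)\times(\tQ,\cL_s)\to M,\qquad \Phi(g,q)=(q\cdot g,\,q\cdot0),
\]
is Poisson. It is a Galois covering of $G\times\Omega$ with the deck
transformations $(g,q)\mapsto(\lambda\cdot g,q\lambda^{-1})$,
$\lambda\in\Lambda$.
\end{proposition}

\begin{proof}
The second statement is clear in the coordinates $(q\cdot g,q)$. For the first
we check the three relations \eqref{M}. The last one follows from Lemma
\ref{orbit}. By the same lemma $\{\Phi^*y,\cdot\}$ is the action of $y$ by left
translations on $\tQ$, which sends $f(q\cdot g)$ to $(y\cdot f)(q\cdot g)$. This
is the second relation. Finally, let $y_G$ be the vector field of the flow
$g\mapsto e^{\tau y}\cdot g$. The differential of $(g,q)\mapsto q\cdot g$ takes
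the same value on $y_G$ and on $\cL_y$. Since $s_G=\cR_r-\cL_r=-\pi_r$, it sends
$\pi_r+\cL_s$ to zero. This is the first relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
On $M$, the Hamiltonian flows of the elements of $\q$ generate the diagonal
action of $\tQ$. Those of the functions on $G$ preserve each fiber
$\{t\}\times\q^*$ and act on it by all translations from $\q_t^\perp$. Hence the
leaf of $(t,\xi)$ is
\begin{equation}\label{leaf}
M_{t,\cO}=\tQ\cdot\bigl(\{t\}\times(\xi+\q_t^\perp)\bigr),\qquad
\cO=\tQ_t\cdot\xi|_{\q_t}.
\end{equation}
Its dimension is $\dim\cO+2\dim(\q/\q_t)$, and $(g,0)\in M_{t,\cO}$ if and only
if $g\in X_{t,\cO}$.

We claim that $(\xi+\q_t^\perp)\cap\Omega$ is nonempty and connected. In the
unimodular case $\Omega=\q^*$ and $\Lambda=1$. In the complex case, note that
$\q_t$ meets both summands of $\q$ trivially. Therefore both projections
$\xi+\q_t^\perp\to\p^*$ are onto. So our set is the intersection of two nonempty
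Zariski open subsets of a complex affine space, which proves the claim.

Consequently each leaf of $M$ meets $G\times\Omega$ in exactly one leaf of
$G\times\Omega$. The leaves of $G\times\tQ$ are the products of the leaves of
$G$ with $\tQ$. By Proposition \ref{cover}, $\Lambda$ preserves $\pi_r$, and the
leaves of $G\times\Omega$ correspond to the $\Lambda$-orbits of leaves of $G$.
This gives the bijection and, after subtracting $\dim\q$, the dimension formula.
The map $G\to\Leaves(M)$ is continuous. It is open, because for open
$W\subset G$ the set $W\times\{0\}$ meets the same leaves as the open set
$\Phi(W\times\tQ)$. So the bijection is a homeomorphism.
\end{proof}

\section{Quasi-Frobenius Lie algebras, twists and quantum moment maps}\label{s3}

From now on $G$ is a complex affine algebraic group. By construction $Q$ is the
smallest algebraic subgroup of itself whose Lie algebra contains $\q$, and this
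remains true over $\K$. Hence
\begin{equation}\label{dense}
\parbox{0.8\textwidth}{in a rational $Q$-module, $\q$ and $Q$ have the same
stable subspaces and the same invariant vectors.}
\end{equation}
The group $\hP$ acts on $\p^*$ by affine Poisson automorphisms. We again write
$\cB\colon\hP\to\Omega_0$ for the orbit map, and we write $\Gamma_P$ for the
stabilizer of $0$. Thus $\Gamma=\Gamma_P\times\Gamma_P$, and $Q/\Gamma\cong\Omega$
is affine.

We recall Drinfeld's construction \cite{Dr}, with $\hbar$ a variable.
Symmetrization identifies $U_\beta(\p)$ with $\C[\p^*][\hbar]$. The resulting
product $\phi*\psi=\sum\hbar^kC_k(\phi,\psi)$ is given by bidifferential
operators $C_k$; apply \cite{Gu} to the central extension of $\p$ defined by
$\beta$. Since symmetrization is equivariant, $*$ is invariant under all affine
Poisson automorphisms of $\p^*$, and
\begin{equation}\label{strong}
x*\phi-\phi*x=\hbar\{x,\phi\},\qquad x\in\p .
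\end{equation}
The pullback of $*$ along $\cB$ is a left invariant star product on $\tP$. So it
has the form
\begin{equation}\label{star}
(a*b)(p)=\langle(p\ot p)J,\;a\ot b\rangle
\end{equation}
for a unique $J=\sum\hbar^kJ_k\in U(\p)^{\ot2}[[\hbar]]$. Here group elements
and elements of $U(\p)$ are multiplied as distributions. One has $J_0=1$ and
$J_1-J_1^{21}=r$, and associativity means that
$(\Delta\ot\id)(J)J_{12}=(\id\ot\Delta)(J)J_{23}$.

In both settings $J$ is a convolution invertible bilinear form on $\K[\hP]$,
and hence on $\K[G]$. Polynomial identities between its values which hold for
formal $\hbar$ remain true in (S), by absolute convergence.

\begin{lemma}\label{special}
The identity component $\Gamma^\circ$ is abelian. If
$\beta=\langle\xi,[\cdot,\cdot]\rangle$ and $P$ is algebraic, then $\hP\cong P$
and $\Gamma_P$ is the finite stabilizer of $\xi$. If $P$ is unipotent, then
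$\hP\cong P$ and $\Gamma=1$. If $\beta$ is a coboundary or $P$ is unipotent,
then $J^{\pm1}$ are polynomial in $\hbar$ in every finite dimensional rational
representation {\rm(}cf.\ \cite{EG2}{\rm)}.
\end{lemma}

\begin{proof}
We have $\Lie\Gamma\cap\q=0$, and $[\Lie Q,\Lie Q]=[\q,\q]$ because $\Lie Q$ is
the algebraic hull of $\q$. So $\Gamma^\circ$ is abelian.

If $\beta=\langle\xi,[\cdot,\cdot]\rangle$, the action is
$p\cdot\eta=\Ad_p^*(\eta+\xi)-\xi$, which gives the second statement. Whether or
not $P$ is algebraic, choose $h\in\p$ with $\beta(h,\cdot)=\xi$. Then
$\beta([h,x],y)+\beta(x,[h,y])=\beta(x,y)$, so $e^{\tau\ad h}$ sends $r$ to
$e^\tau r$. The construction of $J$ is natural, and rescaling $\p^*$ shows that
multiplying $r$ by a constant has the same effect as multiplying $\hbar$ by it.
Therefore $[\Delta(h),J_k]=kJ_k$, and likewise for $J^{-1}$. In a finite
dimensional representation only finitely many of these terms are nonzero.

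If $P$ is unipotent, then $\p$ acts nilpotently on the affine functions on
$\p^*$, so $\hP\cong P$. By Lemma \ref{orbit}, $\cB\colon P\to\p^*$ is an
isomorphism of varieties. Hence $\Gamma=1$, and the values
$J(\cB^*\phi,\cB^*\psi)=(\phi*\psi)(0)$ are polynomials in $\hbar$. The same
holds for $J^{-1}$, since $J-1$ acts nilpotently.
\end{proof}

Let $S$ be the antipode. The element $J'=(S\ot S)(J^{-1})$ satisfies the same
cocycle equation as $J$. Let $F=J\boxtimes J'$ be the corresponding twist for
$Q=\hP\times\hP$, and let $B$ be the space $\K[Q]$ with the product \eqref{star}
defined by $F$. Left translations make $Q$ act on $B$ by automorphisms. In terms
of the action of $Q$ on $G$, the product of $A$ is
\begin{equation}\label{Aprod}
(f\star f')(g)=\langle F^{-1}\cdot(g\ot g),\;f\ot f'\rangle .
\end{equation}
The next lemma is a form of the familiar fact that $B$ is a Galois object.

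\begin{lemma}\label{hopf}
{\rm(1)} Let $\tau$ be a rational matrix representation of $Q$. The matrices
$T(q)=\tau(q)$ and $\overline T(q)=\tau(q)^{-1}$, and their transposes, are
invertible over $B$.

{\rm(2)} Let $W$ be a vector space with the trivial action of $Q$. Every
$Q$-stable left or right $B$-submodule $N$ of $W\ot B$ equals $N(e)\ot B$, where
$N(e)=\{n(e)\mid n\in N\}$.
\end{lemma}

\begin{proof}
(1) Write $F=F^1\ot F^2$ and $F^{-1}=\bar F^1\ot\bar F^2$. Consider the constant
matrices $C=\tau(S(F^1)F^2)$ and $C'=\tau(\bar F^1S(\bar F^2))$. Formula
\eqref{star} gives $\overline T*T=C$ and $T*(C'\overline T)=1$. By associativity
$CC'\overline T=\overline T$, so $CC'=1$. Thus $T$ and $\overline T$ are
invertible. For the transposes use the dual representation.

(2) Let $(n_j)$ be a basis of a finite dimensional $Q$-submodule of $N$, and let
$\tau$ be the corresponding representation. Then
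$n_j=\sum_in_i(e)\ot\overline T_{ij}$. Hence $n_j\in N(e)\ot B$, and by (1) we
have $n_i(e)\ot1\in N$.
\end{proof}

\begin{proposition}\label{moment}
{\rm(1)} The twist $F$ is $\Ad\Gamma$-invariant. Hence $\Gamma$ acts by
automorphisms on $A$, and by right translations on $B$.

{\rm(2)} The algebra $U=U_\omega(\q)=U_\beta(\p)\ot U_{-\beta}(\p)$ embeds in
$B^\Gamma$ in such a way that $y*b-b*y=\hbar\,y\cdot b$ for all $y\in\q$,
$b\in B$.

{\rm(3)} There is an element $d=d_1\ot d_2\in U$, invertible in $B$, such that
\[
B^\Gamma=\bigcup_{n\ge0}U*d^{-n}=\bigcup_{n\ge0}d^{-n}*U .
\]
\end{proposition}

\begin{proof}
For $\gamma\in\Gamma_P$ we have $\cB(\gamma p\gamma^{-1})=\gamma\cdot\cB(p)$, and
$\gamma$ preserves the star product on $\p^*$. The uniqueness of $J$ gives (1).

Write $B=B_1\ot B_2$, where $B_1$ and $B_2$ are $\K[\hP]$ twisted by $J$ and
$J'$. It suffices to prove (2) and (3) for each factor. The map $\cB^*$ embeds
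$U_\beta(\p)=(\K[\p^*],*)$ in $B_1$ as a subalgebra, and \eqref{strong} gives
the commutation relation. Indeed, both statements hold on $\tP$ at each order in
$\hbar$, and $\tP$ is Zariski dense in $\hP$.

As a vector space, $B_1^{\Gamma_P}=\K[\Omega_0]=\K[\p^*][\delta^{-1}]$. By Lemma
\ref{orbit}, $d_1=\cB^*\delta$ is a character of $\hP$. For characters
$\chi,\chi'$ one has $\chi*\chi'=J(\chi,\chi')\chi\chi'$ with
$J(\chi,\chi')\ne0$. So $d_1$ is invertible in $B_1$, and its powers agree with
the pointwise powers up to nonzero scalars. Let $b\in B_1^{\Gamma_P}$, and let
$W$ be the finite dimensional span of its right translates. By \eqref{star},
both $d_1^n*b$ and $b*d_1^n$ lie in the pointwise product $\delta^nW$. They are
$\Gamma_P$-invariant, so they lie in $\delta^n(W\cap\K[\Omega_0])$. For large
$n$ this space is contained in $\K[\p^*]$. This proves (3) for $B_1$.

For $B_2$, put $w=S(J^1)J^2$, where $J=J^1\ot J^2$. This element commutes with
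$\Gamma_P$, and it is invertible by the argument of Lemma \ref{hopf}(1).
Associativity for four factors reads
\[
(\Delta\ot\Delta)(J)J_{12}J_{34}
=(\id\ot\Delta\ot\id)\bigl((\Delta\ot\id)(J)J_{12}\bigr)J_{23}.
\]
Applying $u_1\ot u_2\ot u_3\ot u_4\mapsto S(u_2)u_3\ot S(u_1)u_4$ gives the
standard identity $\Delta(w)J=J'_{21}(w\ot w)$. It says that
$a\mapsto a(\,\cdot\,w)$ is an isomorphism $B_1^{\rm op}\to B_2$. This map
commutes with left translations and with right translations by $\Gamma_P$.
Composing it with the isomorphism $U_{-\beta}(\p)\cong U_\beta(\p)^{\rm op}$,
$x\mapsto-x$, we obtain (2) and (3) for $B_2$.
\end{proof}

\section{Primitive ideals of quantized triangular Poisson groups}\label{s4}

Write $R$ for $\K[G]$ with its commutative product, so that $D=R\ot U$ as a
vector space. Choose a finite dimensional $Q$-stable subspace $V\ni1$ which
generates $R$. The subspace $\fl=\q\oplus V$ of $\K[M]$ is a Lie algebra under
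$\hbar\{\cdot,\cdot\}$, and $V$ is an abelian ideal of it. If $\mathfrak i$ is
the kernel of $\Sym V\to R$, then
\begin{equation}\label{env}
D=U(\fl)/\mathfrak i\,U(\fl),\qquad \K[M]=\Sym\fl/\mathfrak i\Sym\fl .
\end{equation}
In particular $D$ is noetherian. The group $Q$ acts diagonally on $D$, and $\q$
acts by inner derivations. By \eqref{dense}, all ideals of $D$ are $Q$-stable.

Let $E=A\ot B$, viewed as a space of functions on $G\times Q$. We let $Q$ act on
the factor $B$ by left translations, and we let $\Gamma$ act by
$(\gamma\phi)(g,q)=\phi(\gamma^{-1}\cdot g,q\gamma)$. These are commuting actions
by algebra automorphisms. The following is the quantum version of Proposition
\ref{cover}.

\begin{proposition}\label{qcover}
The maps $\iota(f)(g,q)=f(q\cdot g)$, $f\in R$, and $u\mapsto1\ot u$, $u\in U$,
define an embedding of algebras $D\subset E$. Moreover $E=DB$ and
\[
E^\Gamma=\bigcup_nDd^{-n}=\bigcup_nd^{-n}D .
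\]
\end{proposition}

\begin{proof}
By \eqref{star} and \eqref{Aprod},
\[
(\iota(f)\iota(f'))(g,q)=\langle(q\ot q)FF^{-1}\cdot(g\ot g),\;f\ot f'\rangle
=\iota(ff')(g,q).
\]
The map $\iota$ is $Q$-equivariant, so $[y,\iota(f)]=\hbar\,\iota(y\cdot f)$ by
Proposition \ref{moment}(2). This gives a homomorphism $D\to E$. For a basis
$(f_j)$ of a finite dimensional $Q$-submodule of $R$ we have
$\iota(f_j)=\sum_if_i\ot\overline T_{ij}$. By Lemma \ref{hopf}(1), the
multiplication maps $\iota(R)\ot B\to E$ and $B\ot\iota(R)\to E$ are bijective.
So $D\to E$ is injective. Since $\Gamma$ fixes $\iota(R)$ pointwise, we also get
$E^\Gamma=\iota(R)B^\Gamma=B^\Gamma\iota(R)$. Now use Proposition
\ref{moment}(3).
\end{proof}

\begin{lemma}\label{descent}
Let $\Sigma\subset\Gamma$ be a closed subgroup with $Q/\Sigma$ affine. Then $E$
is faithfully flat over $E^\Sigma$ on both sides. Taking invariants is an
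equivalence from rational $\Sigma$-equivariant right $E$-modules to right
$E^\Sigma$-modules, with inverse $-\ot_{E^\Sigma}E$. The same holds for left
modules.
\end{lemma}

\begin{proof}
By Schneider's theorem \cite[Theorem I]{Sch}, these conclusions hold provided
that $E$ is an injective rational $\Sigma$-module and that the map
$E\ot E\to E\ot\K[\Sigma]$, $a\ot b\mapsto\sum ab_{(0)}\ot b_{(1)}$, is onto.
Since $Q/\Sigma$ is affine, $\K[Q]$ is an injective $\Sigma$-module \cite{CPS}.
The module $E\cong\iota(R)\ot B$ is a direct sum of copies of it, so it is
injective too. The image of $B\ot B$ is a $Q$-stable left $B$-submodule of
$B\ot\K[\Sigma]$, and the value at $e$ of the image of $1\ot b$ is $b|_\Sigma$.
By Lemma \ref{hopf}(2) this submodule is all of $B\ot\K[\Sigma]$. Surjectivity
follows by left $E$-linearity.
\end{proof}

\begin{proposition}\label{noeth}
The algebras $E$ and $A$ are noetherian.
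\end{proposition}

\begin{proof}
We treat right ideals; left ideals are handled symmetrically. By Lemma
\ref{special} there is a chain
$\Gamma=\Gamma_0\supset\Gamma_1=\Gamma^\circ\supset\dots\supset\Gamma_m=1$ in
which $\Gamma_i/\Gamma_{i+1}$ is $\mathbb G_a$ or $\mathbb G_m$ for $i\ge1$.
Each $Q/\Gamma_{i+1}\to Q/\Gamma_i$ is a torsor under an affine group. Hence all
$Q/\Gamma_i$ are affine, and Lemma \ref{descent} applies to all $\Gamma_i$. We
show by induction that $E_i=E^{\Gamma_i}$ is noetherian.

By Proposition \ref{qcover}, each right ideal of $E_0$ is generated by its
intersection with $D$. So $E_0$ is noetherian. Next,
$E_1\cong(\K[\Gamma/\Gamma_1]\ot E)^\Gamma$, and therefore
$E_1\ot_{E_0}E\cong\K[\Gamma/\Gamma_1]\ot E$. By faithful flatness $E_1$ is a
finitely generated right $E_0$-module.

Let $i\geq1$. If $\Gamma_i/\Gamma_{i+1}=\mathbb G_m$, then $E_{i+1}$ is
$\mathbb Z$-graded. A graded right ideal $N$ equals $(NE)^{\Gamma_{i+1}}$, and
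$NE$ is determined by the right ideal $(NE)^{\Gamma_i}$ of $E_i$. So graded
right ideals satisfy the ascending chain condition. For a $\mathbb Z$-graded
ring this implies the noetherian property \cite[\S5.4]{NV}.

If $\Gamma_i/\Gamma_{i+1}=\mathbb G_a$, this group acts through a locally
nilpotent derivation $\partial$ of $E_{i+1}$ with kernel $E_i$. A
$\mathbb G_a$-torsor over an affine variety is trivial, so $\partial z=1$ for
some $z\in B^{\Gamma_{i+1}}$. Then $[z,E_i]\subset E_i$ and
$E_{i+1}=\bigoplus_kE_iz^k$. Thus $E_{i+1}$ is an Ore extension of $E_i$.

So $E=A\ot B$ is noetherian, and hence so is $A$.
\end{proof}

The next lemma corresponds to the fact that every leaf of $M$ meets
$G\times\Omega$.

\begin{lemma}\label{regular}
For every ideal $L$ of $D$, right multiplication by $d$ is injective on $D/L$.
\end{lemma}

\begin{proof}
It suffices to prove this for a nonzero element $u$ of one of the two tensor
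factors of $U$. The corresponding copy of $\p$ acts on $G$ by right invariant or
by left invariant vector fields. Trivialize $TG=G\times\g$ by the fields of that
kind. Let $m$ be the degree of $u$, and let
$0\ne\bar u\in\Sym^m\p\subset\Sym^m\g$ be its leading term.

The operators $\ad f$, $f\in R$, commute and lower the degree in $\q$. Given
$0\ne n\in D/L$, let $k\ge0$ be maximal such that the map
\[
(f_1,\dots,f_k)\mapsto\ad f_1\cdots\ad f_k(n)
\]
is nonzero. Its values lie in the centralizer $Z$ of $R$ in $D/L$. It is
therefore a symmetric multiderivation, that is, a nonzero element
$\sigma(n)\in Z\ot_\K\Sym^k\g$. By the Leibniz rule, the map
$\ad f_1\cdots\ad f_{k+m}(nu)$ is the multiderivation given by a nonzero scalar
multiple of $\sigma(n)\bar u$. The $\Sym\g$-module $Z\ot_\K\Sym\g$ is free, so
$\sigma(n)\bar u\ne0$. Hence $nu\ne0$.
\end{proof}

\begin{proposition}\label{ideals}
The map $\theta(I)=(I\ot B)\cap D$ is a bijection from the $\Gamma$-stable
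ideals of $A$ to the ideals of $D$. It satisfies $\theta(I)E=I\ot B$ and
$\theta(II')=\theta(I)\theta(I')$.
\end{proposition}

\begin{proof}
By Lemma \ref{descent}, the right ideal $I\ot B$ is generated by its
$\Gamma$-invariants. By Proposition \ref{qcover} it is then generated by
$\theta(I)$. So $\theta$ is injective.

Let $L$ be an ideal of $D$. The right ideal $LE$ is stable under $\ad\q$, hence
under $Q$. By Lemma \ref{hopf}(2), $LE=I\ot B$ for a subspace $I\subset A$. In
particular $LE$ is stable under left multiplication by $B$, as well as by $D$.
So it is an ideal of $E$. It is $\Gamma$-stable, and thus $I$ is a
$\Gamma$-stable ideal of $A$. By Lemma \ref{descent},
$(LE)^\Gamma=LE^\Gamma=\bigcup_nLd^{-n}$. By Lemma \ref{regular}, this set meets
$D$ in $L$. So $\theta(I)=LE\cap D=L$.

Finally, $\theta(I)\theta(I')E=\theta(I)E(I'\ot B)=II'\ot B$. Intersecting with
$D$ gives the last assertion.
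\end{proof}

To pass to primitive ideals we use the following known results. Let $C$ be a
noetherian algebra of countable dimension over the uncountable field $\K$. Let
an affine algebraic group $\Sigma$ act rationally on $C$, and write
$(I:\Sigma)=\bigcap_\sigma\sigma I$. A prime $I$ is \emph{rational} if the
extended centroid of $C/I$ is $\K$. A $\Sigma$-prime $I$ is
\emph{$\Sigma$-rational} if the $\Sigma$-invariants of the extended centroid of
$C/I$ reduce to $\K$.
\begin{itemize}
\item[(i)] Semiprime ideals of $C$ are intersections of primitive ideals.
Locally closed primes are primitive, and primitive ideals are rational. See the
introduction of \cite{L2}.
\item[(ii)] The map $I\mapsto(I:\Sigma)$ induces a homeomorphism from the space
of $\Sigma$-orbits of rational ideals onto the space of $\Sigma$-rational ideals
\cite[Theorem 1]{L1}, \cite[\S1]{L2}.
\item[(iii)] A rational ideal $I$ is locally closed in $\Spec C$ if and only if
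$(I:\Sigma)$ is locally closed in the space $\Sigma\text{-}\Spec C$ of
$\Sigma$-primes \cite[Theorem 1]{L2}.
\item[(iv)] Enveloping algebras of finite dimensional Lie algebras, and their
quotients, satisfy the Dixmier--Moeglin equivalence: rational primes are locally
closed \cite{Mo}. (Note that $\K\cong\C$ as an abstract field.)
\end{itemize}
A $\Sigma$-prime is semiprime, so by (i) it is an intersection of ideals
$(I:\Sigma)$ with $I$ primitive. If it is locally closed, it equals one of them.
Hence, when $C$ satisfies the Dixmier--Moeglin equivalence, there is a
homeomorphism
\begin{equation}\label{lor}
(\Prim C)/\Sigma\;\cong\;\{\text{locally closed points of }
\Sigma\text{-}\Spec C\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}(a), (b)]
By Proposition \ref{ideals}, $\theta$ is a homeomorphism from
$\Gamma\text{-}\Spec A$ onto $\Spec D$. We claim that if $I$ is
$\Gamma$-rational, then $L=\theta(I)$ is rational.

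An element of the extended centroid of $D/L$ is represented by a bimodule map
$\phi\colon L'/L\to D/L$, where $L'=\theta(I')\supsetneq L$. The left $D$-module
$E^\Gamma$ is an increasing union of free modules, so $E$ is flat over $D$.
Tensoring $\phi$ with $E$ therefore gives an extension
\[
\tilde\phi\colon(I'/I)\ot B\to(A/I)\ot B ,
\]
which is left $D$-linear, right $E$-linear and $\Gamma$-equivariant. It commutes
with $\ad\q$, and $B^\q=\K$ by \eqref{dense}. Hence $\tilde\phi=\psi\ot\id_B$
for some $\psi\colon I'/I\to A/I$. So $\tilde\phi$ is left $B$-linear, and then
left $E$-linear. Thus $\psi$ is a $\Gamma$-equivariant map of $A$-bimodules.
Since $I$ is $\Gamma$-prime, $I'/I$ has zero annihilators in $A/I$. So $\psi$
represents a $\Gamma$-invariant element of the extended centroid of $A/I$, and
it is a scalar. Then $\phi$ is a scalar, which proves the claim.

Let $I_0$ be a rational prime of $A$. By (ii), the claim, \eqref{env} and (iv),
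the prime $\theta(I_0:\Gamma)$ is locally closed. By (iii), so is $I_0$.
Together with (i) and Proposition \ref{noeth} this proves (a). Part (b) now
follows from Proposition \ref{ideals} and \eqref{lor}.
\end{proof}

It remains to describe $\Prim D$. This is done by Mackey's method, in the
infinitesimal form that goes back to Blattner \cite{Bl}.

\begin{proof}[Proof of Theorem \ref{t2}(c)]
\emph{Step 1.} Let $L$ be a prime of $D$. A $Q$-stable ideal $\fb$ of $R$
generates the ideal $\fb D=D\fb$. Hence $L\cap R$ is $Q$-prime, and it is prime
because $Q$ is connected. Let $f\in R\setminus L$. As $\ad f$ is locally
nilpotent, the elements of $D/L$ killed on the left by a power of $f$ form an
ideal. This ideal is killed by a single power of $f$, so it is zero. The same
holds on the right. Thus the fraction field of $R/(L\cap R)$ embeds in the
Goldie quotient ring of $D/L$, and its $Q$-invariants are central there. If $L$
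is primitive, these invariants are constants. By Rosenlicht's theorem, $L\cap R$
is then the ideal $I(\overline Y)$ of the closure of an orbit
$Y=Q\cdot t=\overline Pt\overline P$.

Fix $t$ and put $\fb=I(\overline Y\setminus Y)$. Let $\Spec_tD$ be the set of
primes $L$ with $L\cap R=I(\overline Y)$. These are the primes which contain
$I(\overline Y)$ but not $\fb$, so $\Spec_tD$ is locally closed. Put
$U_t=U_\omega(\q_t)\cong U_{\beta_t}(\p_t)$, a $Q_t$-stable subalgebra of $U$.
By (iv) and \eqref{lor}, it suffices to construct a homeomorphism
$\Spec_tD\cong Q_t\text{-}\Spec U_t$.

\emph{Step 2.} View the elements of $D=R\ot U$ as $U$-valued functions on $G$.
Evaluation at $t$ identifies $D/\fm_tD$ with $U$. This is a $(U_t,D)$-bimodule,
because $\q_t$ preserves the maximal ideal $\fm_t$. We claim that every right
$D$-submodule $N\subset U$ equals $(N\cap U_t)U$.

Choose a basis $y_1,\dots,y_m$ of a complement of $\q_t$ in $\q$, and choose
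$f_j\in\fm_t$ with $(y_i\cdot f_j)(t)=\delta_{ij}$. The ordered monomials
$y^\alpha$ form a basis of the left $U_t$-module $U$. For $a\in U_t$ and
$|\gamma|\ge|\alpha|$, the right action satisfies
\[
(ay^\alpha)f^\gamma=\hbar^{|\alpha|}\,\alpha!\,\delta_{\alpha\gamma}\,a .
\]
So if $\sum a_\alpha y^\alpha\in N$, the coefficients $a_\alpha$ of top degree
lie in $N$. The claim follows by induction on the degree.

\emph{Step 3.} For an ideal $L$ of $D$, let $L(t)\subset U$ be its image and put
$\Res L=L(t)\cap U_t$. This is a $Q_t$-stable right ideal of $U_t$. It is
two-sided, since $\q_t\subset\Lie Q_t$. By Step 2, $L(t)=(\Res L)U$. Hence
$(LL')(t)=L(t)L'=(\Res L)L'(t)$, which gives
\begin{equation}\label{mult}
\Res(LL')=(\Res L)(\Res L').
\end{equation}
For a $Q_t$-stable ideal $\fa$ of $U_t$, put
\[
\Ind\fa=\{x\in D\mid x(q\cdot t)\in q\cdot(\fa U)\text{ for all }q\in Q\}.
\]
This is the intersection of the $Q$-translates of the right ideal
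$\{x\mid x(t)\in\fa U\}$. It is stable under left multiplication by $R$ and
under $\ad\q$, so it is an ideal. Clearly
\begin{equation}\label{adj}
L\subset\Ind\fa\iff\Res L\subset\fa .
\end{equation}

We have $\Res\Ind\fa=\fa$. Indeed, in each bounded degree the spaces
$q\cdot(\fa U)$ form a subbundle of a trivial vector bundle on $Y$. A vector in
its fiber at $t$ extends to a section over a principal open subset
$\overline Y_f\subset Y$ with $f(t)=1$. After multiplication by a power of $f$,
this section extends to an element of $D$, which lies in $\Ind\fa$ because
$\overline Y_f$ is dense in $Y$.

We also have $\Ind\Res L=L$ for $L\in\Spec_tD$. Indeed, $L$ and
$L'=\Ind\Res L\supset L$ define $Q$-equivariant subsheaves of $\cO_Y\ot U$ with
the same fiber at $t$. As $Y$ is homogeneous, the subsheaves coincide. So each
element of $L'/L$ is killed on the left by a power of $\fb$. Since $L'$ is a
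finitely generated right ideal, $\fb^kL'\subset L$ for some $k$. Since $L$ is
prime and $\fb^k\not\subset L$, we get $L'=L$.

By these two identities, \eqref{mult} and \eqref{adj}, $\Res$ sends $\Spec_tD$
to $Q_t$-primes and $\Ind$ sends $Q_t$-primes to primes. For a proper ideal
$\fa$ we have $R\cap\Ind\fa=I(\overline Y)$. So $\Res$ and $\Ind$ are inverse
bijections between $\Spec_tD$ and $Q_t\text{-}\Spec U_t$. By \eqref{adj} they
match the closed subsets.
\end{proof}

\section{Primitive ideals and symplectic leaves}\label{s5}

By \eqref{env}, $M$ is a closed subvariety of $\fl^*$. The group
$H=Q\ltimes V$ acts on $\fl$, with $V$ acting by $\exp\ad$, and its image is the
algebraic adjoint group of $\fl$. On $M$, the group $Q$ acts diagonally, and $V$
acts on each fiber $\{t\}\times\q^*$ by all translations from $\q_t^\perp$. In
this section all topologies come from the Zariski topology.

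\begin{lemma}\label{pprim}
The spaces $(\PPrim G)/\Gamma$ and $M/H$ are homeomorphic.
\end{lemma}

\begin{proof}
Using an isomorphism of fields $\K\cong\C$, we may assume that $\K=\C$. Let
$\kappa\colon G\to M/H$ send $g$ to the orbit of $(g,0)$. This map is
continuous. It is open, since $(g,q)\mapsto q\cdot(g,0)$ is a smooth morphism
$G\times Q\to M$. The group $\tQ$ is transitive on $\Omega=Q/\Gamma$, so $Q$ is
the product of $\Gamma$ and the image of $\tQ$. By \eqref{leaf}, each $H$-orbit
is therefore the union of the $\Gamma$-translates of a leaf of $M$. The group
$\Lambda$ maps into $\Gamma$, and $\Gamma$ preserves $\pi_r$. So by Theorem
\ref{t1}, $\kappa$ is onto, and each fiber is the union of the
$\Gamma$-translates of a leaf of $G$.

Let $c\colon G\to(\PPrim G)/\Gamma$ send $g$ to the class of the vanishing ideal
of its leaf. This map is onto. It is continuous, because a function vanishes on
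the leaf of $g$ exactly when the Poisson ideal it generates vanishes at $g$. It
is constant on the fibers of $\kappa$, so $c=\bar c\kappa$ with $\bar c$
continuous and onto.

Let $Z\subset M/H$ be closed. Then $\kappa^{-1}(Z)$ is a closed $\Gamma$-stable
union of leaves. So it equals $c^{-1}(Z')$, where $Z'$ is the closed set defined
by its vanishing ideal. Thus every closed subset of $M/H$ is the preimage under
$\bar c$ of a closed set. Distinct $H$-orbits have distinct closures, so $\bar c$
is injective, and it is a homeomorphism.
\end{proof}

Say that a space has \emph{property $(*)$} if it has a closed subset in which
the set of nonclosed points is countably infinite.

\begin{proof}[Proof of Theorem \ref{t2}(d)]
By (b) and Lemma \ref{pprim}, we have to compare $\Prim D$ with $M/H$.

Let $\p$ be solvable. Then $\fl$ is solvable, and by Mathieu's theorem \cite{Ma}
the Dixmier map $\lambda\mapsto I(\lambda)$ is a homeomorphism
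$\fl^*/H\to\Prim U(\fl)$. The ideal $I(\lambda)$ is the annihilator of the
module obtained by twisted induction from a polarization of $\lambda$
\cite[Chapter 6]{Di}. We can take a Vergne polarization containing the abelian
ideal $V$, and then $V$ acts on the generator by $\lambda|_V$. So
$I(\lambda)\cap\Sym V$ is the largest $\fl$-stable ideal of $\Sym V$ vanishing
at $\lambda|_V$. Therefore $I(\lambda)\supset\mathfrak i$ if and only if
$\lambda\in M$, and $M/H\cong\Prim D$.

Now let $\p$ be nonsolvable. We show that $\Prim D$ has property $(*)$ and that
$M/H$ does not.

Let $Z\subset M$ be closed and $H$-stable. For a constructible subset of
$Z\times Z$, the points of $Z$ over which its fiber is closed form a
constructible set \cite[\S9.5]{EGA}. Apply this to the set of pairs $(z,hz)$
with $h\in H$. It shows that the union of the nonclosed orbits in $Z$ is
constructible. Over the uncountable field $\K$, an irreducible variety is not a
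countable union of proper closed subsets. By induction on dimension, a
constructible set which is a countable union of orbits is thus a finite union of
orbits. So $M/H$ does not have property $(*)$.

The stratum $t=e$ of $\Prim D$ is closed. Since $\beta_e=0$, it is
$(\Prim U(\p))/Q_e$. The group $Q_e$ is generated by the diagonal copy of $\hP$
and by $N\times1$, where $N=\ker(\hP\to G)$. The diagonal fixes all ideals of
$U(\p)$. The group $N$ acts on $\p^*$ by translations which preserve the Poisson
structure, so it is a linear subspace of $(\p/[\p,\p])^*$. Let $\fs$ be a simple
quotient of $\p$. Then $\p\to\fs\oplus N^*$ is onto, and so
\[
\bigl(\Prim(U(\fs)\ot\K[N])\bigr)/N\;\cong\;\Prim U(\fs)
\]
is a closed subspace of $\Prim D$.

Let $\rho$ be the half-sum of the positive roots of $\fs$. The primitive ideals
with infinitesimal character $a\rho$, $a\in\K$, form a closed subset of
$\Prim U(\fs)$. Each of them annihilates a simple highest weight module
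\cite{Du}, so there are finitely many for each $a$. If $a\notin\mathbb Q$, all
Verma modules with this character are simple. They have the same annihilator
\cite[8.4.3]{Di}, so there is only one such ideal, and it is maximal. If $a$ is
a positive integer, the minimal primitive ideal is properly contained in the
annihilator of a finite dimensional simple module. So $\Prim U(\fs)$, and with
it $\Prim D$, has property $(*)$.
\end{proof}

\begin{corollary}\label{exact}
{\rm(1)} Let $\K=\C$, let $\p$ be solvable, and let $\Gamma=1$. The last two
conditions hold, in particular, whenever $P$ is unipotent. Then $\Prim A$ is
homeomorphic to the space of symplectic leaves of $G$ with the quotient Zariski
topology.

{\rm(2)} If $\Gamma$ is finite and $\p$ is not solvable, then $\Prim A$ is not
homeomorphic to $\PPrim G$.
\end{corollary}

\begin{proof}
In case (1), the fibers of the open surjection $\kappa\colon G\to M/H$ are the
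leaves, and $M/H\cong\Prim D\cong\Prim A$. In case (2), a point of either
spectrum is closed exactly when its $\Gamma$-orbit is closed, because an ideal
cannot be properly contained in its image under an automorphism of finite order.
So each spectrum has property $(*)$ if and only if its quotient by $\Gamma$
does.
\end{proof}

Every Hopf 2-cocycle on a unipotent group is gauge equivalent to one of the
twists $J$ at $\hbar=1$. This follows from the equivariant isomorphism between
the one-sided twist of its support and a twisted enveloping algebra, see
\cite[Theorem 5.1]{G1} and \cite[\S2]{BG}. Thus Theorem \ref{t2}(c) and
Corollary \ref{exact}(1) determine the primitive spectra of all the Hopf
algebras studied in \cite{BG}.

\begin{example}\label{root}
Let $G=GL(2)$ and $r=E_{11}\ot E_{22}-E_{22}\ot E_{11}$. Then $\p$ is abelian,
$*$ is the Moyal product, and $J=\exp(\hbar r/2)$ converges for all $\hbar$. For
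$\hbar=4\pi i$ it acts trivially in the rational representations of $G\times G$.
So $A=\C[G]$ is commutative and all points of $\Prim A$ are closed. On the other
hand, the matrices $\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)$
with $ab\ne0$ form a leaf whose closure contains the leaf $\{e\}$. Hence
$\Prim A$ and $\PPrim G$ are not homeomorphic, although their quotients by
$\Gamma$ are.
\end{example}

\section{Jordanian quantum groups}\label{s6}

Let $G$ be $SL(n)$ or $PGL(n)$, and let $P$ be the stabilizer of the hyperplane
$x_n=0$. The generalized Jordanian $r$-matrix of Gerstenhaber and Giaquinto
\cite{GG} corresponds to a nondegenerate coboundary
$\beta=\langle\xi,[\cdot,\cdot]\rangle$ on $\p$. By Lemma \ref{special} we may
take $\K=\C$ and any $\hbar\ne0$.

For $PGL(n)$ we have $P=\Aff(n-1)$, and the open coadjoint orbit of
$\Aff(m)=GL(m)\ltimes\C^m$ is free. Indeed, let
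$(a,v)\in\mathfrak{gl}(m)^*\oplus(\C^m)^*$ be a point of this orbit. Since
$v\ne0$, its stabilizer contains no nontrivial translations. So the stabilizer
embeds in $GL(m)_v\cong\Aff(m-1)$. There it fixes the restriction of $a$, whose
orbit is open, and induction applies. Thus $\Gamma=1$ for $PGL(n)$. For $SL(n)$,
the group $\Gamma$ acts through the center $\mu_n$. Taking $\tP=P$, we have
$\Lambda=\Gamma$.

There are two double cosets, $P$ and $PwP$, where $w$ represents the
transposition $(n-1\;n)$, and
\[
\p_w=\{x\in\mathfrak{sl}(n)\mid x_{ij}=0\text{ for }i\ge n-1,\ j\ne i\}.
\]
For $t=e$ and $t=w$ the cocycle $\beta_t$ is a coboundary. The group
$Q_t\cong P\cap tPt^{-1}$ is connected with Lie algebra $\p_t$, so it fixes all
ideals of $U_{\beta_t}(\p_t)\cong U(\p_t)$. Theorems \ref{t1} and \ref{t2} and
Corollary \ref{exact} now give the following.

\begin{corollary}
For the generalized Jordanian structure on $PGL(n)$, the symplectic leaves
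correspond bijectively to the coadjoint orbits in $\p^*\sqcup\p_w^*$, and
\[
\Prim A=\Prim U(\p)\sqcup\Prim U(\p_w),
\]
where the first piece is closed and the second is open. For $SL(n)$ the same
descriptions hold for the $\mu_n$-orbits of leaves and of primitive ideals. For
$PGL(2)$ the space $\Prim A$ is homeomorphic to the space of leaves. For
$n\ge3$, and for either group, $\Prim A$ is not homeomorphic to $\PPrim G$.
\end{corollary}

\begin{thebibliography}{EGA}
\bibitem[Bl]{Bl} R. J. Blattner, \emph{Induced and produced representations of
Lie algebras}, Trans. Amer. Math. Soc. 144 (1969), 457--474.
\bibitem[BG]{BG} K. A. Brown and S. Gelaki, \emph{Twisted unipotent groups},
arXiv:2407.07005.
\bibitem[BGo]{BGo} K. A. Brown and I. Gordon, \emph{Poisson orders, symplectic
reflection algebras and representation theory}, J. Reine Angew. Math. 559
(2003), 193--216.
\bibitem[CPS]{CPS} E. Cline, B. Parshall and L. Scott, \emph{Induced modules and
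affine quotients}, Math. Ann. 230 (1977), 1--14.
\bibitem[Di]{Di} J. Dixmier, \emph{Enveloping algebras}, Grad. Stud. Math. 11,
Amer. Math. Soc., 1996.
\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{On constant quasiclassical solutions of
the Yang--Baxter quantum equation}, Soviet Math. Dokl. 28 (1983), 667--671.
\bibitem[Du]{Du} M. Duflo, \emph{Sur la classification des id\'eaux primitifs
dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple}, Ann. of Math.
105 (1977), 107--120.
\bibitem[EG1]{EG1} P. Etingof and S. Gelaki, \emph{The representation theory of
cotriangular semisimple Hopf algebras}, Int. Math. Res. Not. 1999, 387--394.
\bibitem[EG2]{EG2} P. Etingof and S. Gelaki, \emph{On cotriangular Hopf
algebras}, Amer. J. Math. 123 (2001), 699--713.
\bibitem[G1]{G1} S. Gelaki, \emph{Twisting of affine algebraic groups, I}, Int.
Math. Res. Not. 2015.
\bibitem[G2]{G2} S. Gelaki, \emph{Twisting of affine algebraic groups, II},
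arXiv:2009.07760.
\bibitem[G3]{G3} S. Gelaki, \emph{Twisting of affine algebraic groups, III},
arXiv:2610.29948.
\bibitem[GG]{GG} M. Gerstenhaber and A. Giaquinto, \emph{Boundary solutions of
the classical Yang--Baxter equation}, Lett. Math. Phys. 40 (1997), 337--353.
\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).
\bibitem[Gu]{Gu} S. Gutt, \emph{An explicit $*$-product on the cotangent bundle
of a Lie group}, Lett. Math. Phys. 7 (1983), 249--258.
\bibitem[HY]{HY} T. J. Hodges and M. Yakimov, \emph{Triangular Poisson
structures on Lie groups and symplectic reduction}, arXiv:math/0412082.
\bibitem[Ka]{Ka} P. Kasprzak, \emph{Rieffel deformation via crossed products},
J. Funct. Anal. 257 (2009), 1288--1332.
\bibitem[L1]{L1} M. Lorenz, \emph{Group actions and rational ideals}, Algebra
Number Theory 2 (2008), 467--499; arXiv:0801.3472.
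\bibitem[L2]{L2} M. Lorenz, \emph{Algebraic group actions on noncommutative
spectra}, Transform. Groups 14 (2009), 649--675; arXiv:0809.5205.
\bibitem[Ma]{Ma} O. Mathieu, \emph{Bicontinuity of the Dixmier map}, J. Amer.
Math. Soc. 4 (1991), 837--863.
\bibitem[Mo]{Mo} C. Moeglin, \emph{Id\'eaux primitifs des alg\`ebres
enveloppantes}, J. Math. Pures Appl. 59 (1980), 265--336.
\bibitem[NV]{NV} C. N\u ast\u asescu and F. Van Oystaeyen, \emph{Methods of
graded rings}, Lecture Notes in Math. 1836, Springer, 2004.
\bibitem[NT]{NT} S. Neshveyev and L. Tuset, \emph{Deformation of
$C^*$-algebras by cocycles on locally compact quantum groups}, Adv. Math. 254
(2014), 454--496.
\bibitem[Sch]{Sch} H.-J. Schneider, \emph{Principal homogeneous spaces for
arbitrary Hopf algebras}, Israel J. Math. 72 (1990), 167--195.
\bibitem[Xu]{Xu} P. Xu, \emph{Poisson manifolds associated with group actions
and classical triangular $r$-matrices}, J. Funct. Anal. 112 (1993), 218--240.
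\end{thebibliography}
\end{document}
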